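# A short proof of the Luby–Richardson storage theorem, with the exact capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luby and Richardson proved that a storage system with erasure rate $\mathcal E$ and repair read rate $\mathcal R$ can asymptotically fill a fraction $1-\mathcal E/(2\mathcal R)$ of its space with source data. We prove this with a one-sentence repair rule and one binomial tail bound. The proof gives the larger fraction $(\mathcal R/\mathcal E)\ln(1+\mathcal E/\mathcal R)$, which also beats the rate they conjectured to be optimal. Two separate complements recover their explicit finite-size guarantee and show that the new fraction is the exact capacity at peak read rate $\mathcal R$.

## 1. The model and previous results

We use the model of [1, 2]. There are $N$ nodes of $c$ bits each. Each node fails at the times of its own independent Poisson process of rate $\lambda$, and is at once replaced by a blank node. The erasure rate is $\mathcal E=\lambda Nc$.

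At time $0$, a source of $rNc$ bits is encoded onto the nodes. The *overhead* is $\beta=1-r$. A repairer, which is told of each failure, then reads from and writes to the nodes. It has a clock and a working memory of $v=o(Nc)$ bits. It has *peak read rate* $\mathcal R$ if it reads at most $\mathcal Rt+v$ bits in every interval of length $t$. We write $\rho=\mathcal R/\mathcal E$, and MTTDL for the mean time to data loss.

An MDS code, such as a Reed–Solomon code, encodes a file into fragments, each $1/k$ of its size, any $k$ of which determine it. As in [1], we take $c$ large and ignore the rounding of fragments to whole code symbols. This rounding costs $O(\log N)$ bits per fragment.

**The Luby–Richardson theorem [1].** Asymptotically, as $N$ and $\rho$ grow, the fraction
$$r=1-\frac1{2\rho}\tag{1}$$
can be stored with MTTDL tending to infinity.

Their sharpest algorithm, analysed for $\beta\le1/3$, repairs the whole source once per time $T$, where
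$$\lambda T\to\beta-\ln(1-\beta).\tag{2}$$
It reads at rate $(1-\beta)Nc/T$ for decoding, and makes further reads to copy fragments between nodes. They conjecture that the factor (2) is optimal. Their Proposition II.6 gives an explicit MTTDL bound, exponential in $N$, which we restate in Section 4.

**Other work.** Luby [2] proved that (1) is optimal to first order as $\beta\to0$. Liquid storage [4] repairs long codewords lazily in cyclic order and comes within a factor of about two of this bound in read rate. Lazy repair itself is older [8].

The factor two arises because half of the overhead space is idle. Luby's advanced liquid repairer [3] and the two algorithms of [1] fill that space with extra fragments. In [1], these are made in advance for future nodes, parked on existing nodes, and moved later. The analysis tracks parked and settled fragments and a queue of nodes, and assumes that the node being filled cannot fail. These are the simplest proofs I know for Poisson failures.

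Regenerating codes [5] also give (1) when each repair finishes before the next failure, as noted in [2]. Hollmann [6] and Gao and Shum [7] give versions that need no computation at the nodes being read. These too treat one failure at a time.

## 2. What is new

**Theorem 1.** Let $x>0$, $T=x/\lambda$, and $0<r<x/(e^x-1)$. There are an integer $m$ and a constant $\eta>0$, depending only on $x$ and $r$, with the following property. For every $N$, one can store $rNc$ bits, repairing the source once per time $T$ at peak read rate $rNc/T=r\mathcal E/x$, so that
$$\Pr(\text{data loss by time }t)\le m(1+t/T)e^{-\eta N}\qquad(t\ge0).$$
In particular, the MTTDL is exponential in $N$.

**Corollary 2.**

(a) For every $\rho>0$, every positive fraction below
$$C(\rho)=\rho\ln(1+1/\rho)$$
can be stored at peak read rate $\rho\mathcal E$ with exponential MTTDL. Moreover, $C(\rho)>1-1/(2\rho)$.

(b) For every $\beta\in(0,1)$, exponential MTTDL is possible with overhead $\beta$, with $\lambda T>\beta-\ln(1-\beta)$, and with total read rate $(1-\beta)Nc/T$.

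Part (a) contains (1), without needing $\rho\to\infty$. Part (b) contains (2) and shows that the conjectured factor is not optimal in this model.

Section 3 is the entire proof. It keeps cyclic lazy repair from [4] and the aim of leaving no space idle from [1, 3]. The new step is to give each blank node *entirely to the file that is repaired next*. No fragment is ever moved, there is no queue, and any node may fail at any time. The content of a node depends only on its own failure history, so the relevant fragment counts are exactly binomial.

Sections 4 and 5 are complements. Theorem 3 recovers the finite-size guarantee of [1] with its constants. Theorem 4 shows that $C(\rho)$ cannot be improved.

Besides MDS codes, the only outside result used is Hoeffding's inequality [9, Theorem 1]. If $X$ is a sum of $\ell$ independent indicators and $h>0$, then
$$\Pr(X\le \mathbb EX-h)\le e^{-2h^2/\ell},\qquad \Pr(X\ge \mathbb EX+h)\le e^{-2h^2/\ell}.\tag{3}$$

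## 3. The proof

### The scheme

For an integer $m\ge1$, put
$$q=e^{-x/m},\qquad p=\sum_{j\ge1}(1-q)q^{jm+1}=\frac{(1-q)q}{e^x-1}.$$
As $m\to\infty$, we have $mp\to x/(e^x-1)>r$. Fix $m$ with $p>r/m$.

Cut the source into $m$ equal files, indexed modulo $m$. Encode each file into $N$ fragments, any $k=\lceil rN/m\rceil$ of which determine it. A fragment has $rNc/(mk)\le c$ bits, so it fits on a node. Node $i$ holds at most one fragment at a time, namely the $i$th fragment of some file.

Divide time into slots, slot $s$ being $[sT/m,(s+1)T/m)$.

> **Repair rule.** During slot $s$, read $k$ fragments of file $s$, and give every node that failed during slot $s-1$ its fragment of file $s$.

A node that fails again while being written is served in the next slot, as the rule says.

Each slot reads one file's worth of data, so the read rate is $rNc/T$. A file is a sequence of codewords, and the repairer processes them one at a time at evenly spaced moments. Hence $rNc/T$ is also the peak rate, and $O(N\log N)$ bits of memory suffice.

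To initialize, simulate the failure processes at negative times. Load each node with what it would hold at time $0$ if all earlier repairs had succeeded. We may thus regard failures as Poisson processes on the whole real line. (By averaging, some fixed initial placement has at least the same MTTDL.)

### Proof of Theorem 1

Call a node a *witness for slot $s$* if its last failure before the end of slot $s$ lies in slot $s-jm-1$ for some $j\ge1$.

For a given $j$, this means a failure in one slot followed by $jm+1$ slots without failure, which has probability $(1-q)q^{jm+1}$. These events are disjoint, and the nodes are independent. So the number $H_s$ of witnesses is $\mathrm{Binomial}(N,p)$. By (3),
$$\Pr(H_s<k)=\Pr(H_s<rN/m)\le e^{-\eta N},\qquad \eta=2(p-r/m)^2.$$

Provided the repair in slot $s-jm$ succeeded, such a witness received its fragment of file $s$ in that slot. It therefore holds this fragment throughout slots $s-m+1,\dots,s$.

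Let time $t$ lie in slot $u$, and suppose that $H_s\ge k$ for $0\le s<u+m$. By induction, the repairs in slots $0,\dots,u$ all succeed, since each can read from its witnesses. At any moment up to $t$, each file can be recovered from the witnesses for its current or next repair slot. So no data is lost by time $t$.

A union bound over these $u+m\le m(1+t/T)$ values of $s$ finishes the proof. ∎

### Proof of Corollary 2

(a) Take $x=\ln(1+1/\rho)$, so that $x/(e^x-1)=\rho x=C(\rho)$. For $r<C(\rho)$, Theorem 1 applies, and its read rate $r\mathcal E/x$ is less than $\rho\mathcal E$. The last claim follows from $\ln(1+y)>y-y^2/2$ for $y>0$.

(b) Take $r=1-\beta$ and $x=\beta-\ln(1-\beta)$. Then
$$r(e^x-1)=\beta+e^\beta-1=\beta+\sum_{j\ge1}\frac{\beta^j}{j!}<\beta+\sum_{j\ge1}\frac{\beta^j}{j}=x.$$
So Theorem 1 applies to this $x$ and, by continuity, to a slightly larger one. ∎

This completes the proof of the Luby–Richardson theorem.

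## 4. Complement: the explicit finite-size guarantee

Proposition II.6 of [1] assumes
$$\beta\le1/3,\qquad 0<\delta\le\beta/6,\qquad \delta N\ge20.\tag{4}$$
Write
$$\bar\delta=1-\delta,\qquad a=\beta-2\delta,\qquad b=\bar\delta^2a,\qquad A=\tfrac38\delta^2N.$$
Their algorithm brings a new node into service every $1/(\lambda\bar\delta N)$ time units. The proposition says that it runs safely for at least $e^A/8$ such steps in expectation. The guaranteed MTTDL is thus
$$L=\frac{e^A}{8\lambda\bar\delta N}.$$
Their repair period $T_0$ is given by
$$\lambda T_0=b+\frac1{\bar\delta N}-\ln(1-\xi b),\qquad \xi=\bar\delta N\bigl(e^{1/(\bar\delta N)}-1\bigr).$$
In each period they read $(1-\beta)Nc$ bits for decoding. They also copy $h_vNc$ bits, where $h_v$ has mean $\bar\delta^2b$ [1, §§II-B–II-D]. The model counts both kinds of read, so their read rate is
$$\mathcal R_0=(1-\beta+\bar\delta^2b)Nc/T_0.$$
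These formulas serve only to define the target.

**Theorem 3.** Under (4), one can store $(1-\beta)Nc$ bits with peak read rate at most $\mathcal R_0$ and MTTDL at least $L$.

The argument is that of Section 3, with the variance reduced by topping up fixed-size groups from a pool of spare nodes.

We use the relative-entropy form of Hoeffding's theorem [9, Theorem 1]. If $X$ is a sum of $\ell$ independent indicators, $\mathbb EX=p\ell$, and $1/2\le\theta<p<1$, then
$$\Pr(X\le\theta\ell)\le\exp\Bigl(-\ell\int_\theta^p\frac{y-\theta}{y(1-y)}\,dy\Bigr)\le\exp\Bigl(-\frac{\ell(p-\theta)^2}{2\theta(1-\theta)}\Bigr).\tag{5}$$

**Proof.** If $L\le\beta/\lambda$, use one MDS code across all nodes and never repair. Data loss takes more than $\beta N$ failures, so its mean time is at least $\beta/\lambda$.

So assume $L>\beta/\lambda$. Then $e^A>8\bar\delta\beta N>900$. This gives $\delta^2N>18$ and, since $\delta\le1/18$, also $\delta N>324$.

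**Parameters.** Put $x=2a-\frac32a^2$, $T=x/\lambda$ and $\phi=(1-e^{-x})/x$. From $2\beta/3\le a\le1/3$ we get
$$\max\{6\delta,\tfrac43\beta(1-\beta)\}\le x\le\min\{2a,\tfrac12\},\qquad \phi\ge1-\tfrac x2\ge\tfrac34.\tag{6}$$
Let
$$d=\Bigl\lceil\frac{\delta N}{30}\Bigr\rceil,\quad M=\Bigl\lfloor\frac{(1-\delta/2)N-d}{d\phi}\Bigr\rfloor,\quad n=\Bigl\lceil\frac{xM}2\Bigr\rceil,\quad \theta=\frac{(1-\beta)N}{dM}.$$
Then $d\le\delta N/24$ and $dM\le N/\phi\le4N/3$.

**Scheme.** Arrange $M$ groups of $d$ seats in a circle, indexed modulo $M$. A seat is vacant or holds one node. When a seated node fails, its seat becomes vacant and its blank replacement becomes a spare.

Cut the source into $M$ equal files. File $s$ has one fragment for each seat of groups $s,s-1,\dots,s-n+1$, and any $k=\lceil\theta nd\rceil$ of them determine it. (Inequality (7) below shows that $\theta<1$.) Each seat is assigned $n$ fragments of at most $c/n$ bits, so they fit on its node.

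Slots now have length $T/M$. At the start of slot $s$, fill the vacant seats of group $s$ with spares. During the slot, read $k$ fragments of file $s$ and restore its fragments on all its occupied seats.

By memorylessness, we may attach the Poisson failure clocks to the seats. Initialize from a simulated past as before. Put $q=e^{-x/M}$, and define two counts from the clocks alone:

- $U_s$ counts the seats of groups $s-j$, for $0\le j<M$, whose clocks are silent during the $j$ slots preceding slot $s$. This is the number of nodes needed at the start of slot $s$.
- $V_s$ counts the seats of groups $s-j$, for $0\le j<n$, whose clocks are silent in slots $s-M-j,\dots,s$. These seats are the witnesses: they hold file $s$ throughout slots $s-M+1,\dots,s$.

Each count is a sum of independent indicators. By the induction of Section 3, no data is lost through slot $u$ if $U_s\le N$ and $V_s\ge k$ for $0\le s<u+M$.

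**Enough nodes.** We have
$$\mathbb EU_s=d\sum_{j=0}^{M-1}q^j\le d+dM\phi\le(1-\delta/2)N.$$
Since $dM\le4N/3$, inequality (3) gives $\Pr(U_s>N)\le e^{-A}$.

**Enough witnesses.** Write $\mathbb EV_s=pnd$. By the AM–GM inequality,
$$p=\frac1n\sum_{j=0}^{n-1}q^{M+1+j}\ge q^{M+(n+1)/2}\ge\Bigl(1-\frac xM\Bigr)e^{-x-x^2/4}.$$
Comparing power series gives $\sinh y\le ye^{y^2/6}$ for $y\ge0$, so $\phi\le e^{-x/2+x^2/24}$. Using $x/2=a-\frac34a^2$ and $x\le2a$, we obtain
$$\frac{e^{-x-x^2/4}}{\phi}\ge e^{-x/2-7x^2/24}\ge e^{-a-a^2/2}\ge1-a.$$
Also $d(M-x)\phi\ge(1-\delta/2)N-3d\ge(1-5\delta/8)N$. Multiplying these bounds gives $dMp\ge(1-a-5\delta/8)N$, that is,
$$p-\theta\ge\frac{11\,\delta N}{8\,dM}.\tag{7}$$

Next, $\theta\ge(1-\beta)(1-x/2)\ge1/2$. Hence, by (6),
$$(1-\beta)(1-\theta)\le\beta(1-\beta)+x/2\le5x/4.$$
Apply (5) with $\ell=nd\ge x\,dM/2$:
$$\Pr(V_s<k)\le\exp\Bigl(-\frac{121}{256}\cdot\frac{x\,\delta^2N}{(1-\beta)(1-\theta)}\Bigr)\le e^{-121\delta^2N/320}\le e^{-A}.$$

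**Time to loss.** Take $t=2L$, so that $t>2\beta/\lambda\ge T$. We have $M\le40/\delta$ and $x\ge6\delta$, so the probability of loss by time $t$ is at most
$$2M\Bigl(1+\frac tT\Bigr)e^{-A}\le\frac{8ML}{T}e^{-A}=\frac{M}{\bar\delta Nx}\le\frac{40}{6\bar\delta\,\delta^2N}<\frac12.$$
The MTTDL is therefore at least $t/2=L$.

**Read rate.** Our peak rate is $(1-\beta)\mathcal E/x$. Since $\xi\le1+1/N$ and $b\le1/3$, we have $\lambda T_0\le b-\ln(1-b)+2/N$. Expanding the logarithm gives
$$(1-b)\lambda T_0\le2b-\tfrac32b^2+2/N\le x.$$
The last step holds because $2y-\frac32y^2$ has slope at least $1$ on $[0,1/3]$, while $a-b\ge4\delta^2\ge2/N$.

Finally, $\bar\delta^2(1-b)\ge1-2\delta-b\ge1-\beta$, so $1-\beta+\bar\delta^2b\ge(1-\beta)/(1-b)$. Thus $\mathcal R_0\ge(1-\beta)\mathcal E/x$. ∎

## 5. Complement: the scheme of Section 3 is optimal

We use Luby's replay argument [2, 3], applied over a time window of the right length. His bound covers average read rates and is sharp as $\beta\to0$. The following bound is for peak rates and is sharp at every overhead.

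**Theorem 4.** Fix $\rho>0$ and $r>C(\rho)$. Suppose a scheme with peak read rate $\rho\mathcal E$ and memory $v=o(Nc)$ stores $S=rNc$ uniformly random bits. Then recovery at time $t=\lambda^{-1}\ln(1+1/\rho)$ fails with probability at least $1-C(\rho)/r-o(1)$ as $N\to\infty$.

**Proof.** Put $x=\lambda t$. Call a node present at time $0$ *doomed* if it fails by time $t$. Let $D$ be the concatenation of:

1. the repairer's initial memory;
2. the initial contents of the nodes that are not doomed;
3. the bits read from doomed nodes before their first failure, in the order read.

Given the failure history and any random choices of the scheme, $D$ determines the state at time $t$. Indeed, rerun the repairer and answer each read from a doomed node that has not yet failed using item 3. Every other read can be answered directly, because replacement nodes start blank and the rerun reproduces all writes.

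By memorylessness, a bit read at time $u\le t$ belongs to item 3 with conditional probability at most $1-e^{-\lambda(t-u)}$. This bound decreases in $u$, and the $(v+i)$th bit is read no earlier than time $i/\mathcal R$. Therefore
$$
\begin{aligned}
\mathbb E|D|&\le2v+Nc\,e^{-x}+\mathcal R\int_0^t\bigl(1-e^{-\lambda(t-u)}\bigr)\,du\\
&=2v+Nc\bigl(e^{-x}+\rho(x-1+e^{-x})\bigr)\\
&=2v+C(\rho)Nc,
\end{aligned}
$$
where we used $(1+\rho)e^{-x}=\rho$.

The source is independent of the failures and the random choices. Once these are fixed, fewer than $2^{\ell+1}$ source values can be recovered from strings $D$ of length at most $\ell$. With Markov's inequality, this gives
$$\Pr(\text{recovery at time }t)\le2^{\ell+1-S}+\mathbb E|D|/\ell.$$
Take $\ell=S-\sqrt S$. ∎

So the capacity at peak read rate $\mathcal R$ is asymptotically
$$\frac{\mathcal R}{\mathcal E}\,\ln\Bigl(1+\frac{\mathcal E}{\mathcal R}\Bigr)\,Nc.$$
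Equivalently, the optimal factor in (2) is the positive root of $x/(e^x-1)=1-\beta$. This root is $2\beta+\frac23\beta^2+O(\beta^3)$, whereas the conjectured value is $2\beta+\frac12\beta^2+O(\beta^3)$.
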